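\documentclass[twoside,12pt]{amsart}
\usepackage{amsmath,latexsym,amssymb,amsfonts,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumptions}[theorem]{Assumptions and Discussion}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\core}[1]{\operatorname{core}(#1)}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}

\numberwithin{equation}{section}

\begin{document}
\baselineskip=16pt

\title{Minimal reductions and coefficient ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

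\subjclass[2020]{13A30, 13B22, 13H10}
\keywords{minimal reductions, coefficient ideal, normal ideal, core}

\begin{abstract}
We determine when the Aberbach--Huneke coefficient ideal $\fa(I,J)$ can depend on the minimal reduction $J$ of $I$. Let $(R,\m)$ be a Cohen--Macaulay local ring of dimension $d>0$ with infinite residue field. We prove that $\fa(I,J)$ is independent of $J$ for every $\m$-primary ideal $I$ if and only if $d\leq 2$. In a localized polynomial ring in at least three variables, independence fails for normal ideals as well as for monomial ideals. In characteristic zero the same construction yields normal $\m$-primary ideals $I$ whose core is not a multiple of $I$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $(R,\m)$ be a Noetherian local ring with infinite residue field and let $I$ be an ideal. Following Northcott and Rees \cite{NR}, a subideal $J$ of $I$ is called a {\it reduction} if $I^{r+1}=JI^r$ for some $r\geq 0$, and a {\it minimal reduction} if it contains no smaller one. An ideal usually has infinitely many minimal reductions. Whenever an object is constructed from one of them, one therefore wants to know whether it is an invariant of $I$.

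Suppose that $R$ is regular of dimension $d$, that $I$ is $\m$-primary and that $J$ is a minimal reduction of $I$. The Brian\c{c}on--Skoda theorem of Lipman and Sathaye \cite{LS} says that the integral closure $\ol{I^{d+w}}$ lies in $J^{w+1}$ for all $w\geq 0$. In order to control the coefficients that occur in this containment, Aberbach and Huneke \cite{AH} introduced the {\it coefficient ideal} $\fa(I,J)$. It is the largest ideal $\fb$ such that
$$I\fb=J\fb .$$
They proved that $\ol{I^{d+w}}\subset J^{w+1}\fa(I,J)$ when $R$ contains a field. Aberbach and Hosry \cite{AHo} later treated ideals that are not $\m$-primary.

Although $J$ appears in its definition, the coefficient ideal is known to be independent of $J$ in several important situations. If $I$ is an integrally closed $\m$-primary ideal in a two-dimensional regular local ring, then $\fa(I,J)$ is the adjoint of $I$, see \cite{AH,HS1,L}. Hyry \cite{Hy} related $\fa(I,J)$ to the canonical sheaf of the blowup, and hence to adjoints, when the Rees algebra of $I$ is Cohen--Macaulay. For an $\m$-primary ideal in a Gorenstein ring, Polini and Ulrich showed that $J^n:I^n$ does not depend on $J$ for $n\gg 0$ \cite[Section~2]{PU}. This ideal contains $\fa(I,J)$, and the two coincide whenever
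\begin{equation}\label{product}
J^{n+1}:I^n=J(J^n:I^n).
\end{equation}
Equality (\ref{product}) holds if the canonical module of the extended Rees algebra is Cohen--Macaulay and, in the geometric setting in characteristic zero, if the blowup is smooth, see \cite[Remark~4.12]{PU}. All of these results require a hypothesis on the blowup algebras of $I$. To our knowledge it has remained undecided whether independence holds without one.

We answer this question for $\m$-primary ideals in every Cohen--Macaulay local ring of positive dimension with infinite residue field. The coefficient ideals of all such ideals are independent of the minimal reduction if and only if $\dim R\leq 2$, Theorem~\ref{dichotomy}. The positive part needs no assumption on the Rees algebra, and it also covers all ideals of analytic spread at most two in a normal local domain, Theorem~\ref{spread two}. In any dimension there is a largest coefficient ideal, and general minimal reductions attain it (Proposition~\ref{general}). Thus a failure of independence can only be seen by looking at special reductions.

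The negative part comes from an explicit ideal $I$ in three variables and a family $J_\lambda$ of minimal reductions in which a single coefficient $\lambda$ varies. The coefficient ideal equals $J_\lambda^n:I^n$ for $\lambda\neq 0$ and becomes strictly smaller at $\lambda=0$, Theorem~\ref{main example}. The ideal $I$ is built from a binary form $f$. It is monomial when $f$ is a power of a variable. When $f$ is square-free it is {\it normal}, that is, all of its powers are integrally closed. Hence the result on integrally closed ideals in dimension two does not extend to normal ideals in any higher dimension, Corollary~\ref{normal all d}. Earlier examples showing that normal ideals in regular rings can have poorly behaved blowup algebras are due to Huckaba and Huneke \cite{HH}.

Our construction has consequences for $\core{I}$, the intersection of all reductions of $I$. Corso, Polini and Ulrich conjectured that
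$$\core{I}=I(J^r:I^r)=J(J^r:I^r)=J^{r+1}:I^r$$
for a large class of ideals, where $r$ is the reduction number \cite[Conjecture~5.1]{CPU}. For $\m$-primary ideals in characteristic zero the last expression is correct \cite{HT,PU}. The two product formulas hold for integrally closed ideals in two-dimensional regular local rings \cite{HS1}, and (\ref{product}) holds for monomial ideals if $J$ is generated by a regular sequence of monomials \cite[Theorem~4.6]{PUV}. Polini and Ulrich showed that the product formulas are false in general \cite[Example~4.13]{PU}. Their example lies in a two-dimensional regular local ring, so it is not integrally closed. We show that the formulas fail for normal ideals and for monomial ideals, Theorem~\ref{core theorem}.

The paper is arranged as follows. Section~\ref{background} collects what we need about colon ideals and canonical modules. Section~\ref{positive} contains the results on general reductions and on analytic spread two. In Section~\ref{negative} we construct the three-dimensional examples and prove Theorem~\ref{dichotomy}. We turn to the core in Section~\ref{cores}.

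\section{Background}\label{background}

Let $J$ be a reduction of an ideal $I$ in a Noetherian local ring $(R,\m,k)$. We write $r_J(I)$ for the least $r$ with $I^{r+1}=JI^r$, and we set $J^i=R$ for $i\leq 0$. A reduction generated by $\ell(I)$ elements is minimal, where $\ell(I)$ is the analytic spread. If $k$ is infinite then every minimal reduction has this form \cite{NR}. For $\m$-primary ideals one has $\ell(I)=\dim R$.

A sum of ideals $\fb$ with $I\fb=J\fb$ again satisfies this equality, so $\fa(I,J)$ exists. Since $I\fb=J\fb$ implies $I^n\fb=J^n\fb$, we have
\begin{equation}\label{upper}
\fa(I,J)\subset J^n:I^n \quad\text{ for all } n\geq 0.
\end{equation}

We will test integral dependence with valuations. If $R$ is a Noetherian local domain and $\fc$ is a nonzero ideal, then $h\in\ol{\fc}$ if and only if $\rho(h)\geq\rho(\fc)$ for every discrete valuation $\rho$ of $\Quot(R)$ whose valuation ring dominates $R$ \cite[Section~6.8]{HS2}.

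\begin{remark}\label{known}
Let $R$ be a Gorenstein local ring of dimension $d>0$, let $I$ be $\m$-primary, let $J$ be a reduction of $I$ generated by $d$ elements, and let $n\geq r_J(I)$.
\begin{enumerate}[(a)]
\item The ring $A=R[Jt,t^{-1}]$ is Gorenstein with graded canonical module $At^{d-1}$. The graded canonical module of $B=R[It,t^{-1}]$ is
$$\Hom_A(B,At^{d-1})=\bigoplus_{s\in\mathbb{Z}}(J^{n+s-d+1}:I^n)t^s,$$
see \cite[2.2.2]{PU} or \cite[4.1]{PUV}.
\item If the residue field has characteristic zero, then $\core{I}=J^{n+1}:I^n$, by \cite[Theorem~3.7]{HT} or \cite[Theorem~4.5]{PU}.
\end{enumerate}
\end{remark}

The ideals $D_s$ in the next lemma are the adjoints of the powers of $K$, as described by Howald \cite{How}. The lemma is essentially known, compare \cite{Hy,PUV}. We include a proof that works over any field.

\begin{lemma}\label{toric}
Let $P=k[x,u,z]_{(x,u,z)}$, where $k$ is a field. Let $v_1,v_2$ be monomial valuations of $P$ with positive integer weights and let $N_1,N_2$ be positive integers. Suppose that $K$ is a monomial ideal with
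$$K^n=\{h\in P\mid v_j(h)\geq nN_j \text{ for } j=1,2\}$$
for all $n\geq 0$. For $s\in\mathbb{Z}$ let
$$D_s=\{h\in P\mid v_j(xuzh)>sN_j \text{ for } j=1,2\}.$$
Let $Q$ be a reduction of $K$ generated by three elements. Then
\begin{enumerate}[{\rm (a)}]
\item $D_s=Q^{n+s-2}:K^n$ for all $n\geq r_Q(K)$, and in particular $D_s\subset Q^{s-2}$;
\item $D_3=QD_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $B=P[Kt,t^{-1}]$ is a localization of the normal affine semigroup ring spanned by the monomials $x^bu^az^ct^s$ with $b,a,c\geq 0$ and $v_j(x^bu^az^c)\geq sN_j$ for $j=1,2$. By the theorems of Hochster and of Danilov and Stanley \cite[Theorem~6.3.5]{BH}, this semigroup ring is Cohen--Macaulay and its graded canonical module is spanned by the monomials for which all five inequalities are strict. Dividing by $xuz$, we see that $\omega=\bigoplus D_st^s$ is a graded canonical module of $B$ for the grading by powers of $t$.

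By Remark~\ref{known}(a) there is an isomorphism of degree zero between $\omega$ and $\bigoplus(Q^{n+s-2}:K^n)t^s$. Both are nonzero $B$-submodules of $P[t,t^{-1}]$, so the isomorphism is multiplication by an element of $\Quot(P)$. This element is a unit of $P$, because both modules have component $Pt^s$ for $s\ll 0$. This gives the equality in (a). As $Q$ is generated by a regular sequence, we also obtain $D_s\subset Q^{n+s-2}:Q^n=Q^{s-2}$.

To prove (b), write $Q=(g_1,g_2,g_3)$ and $A=P[Qt,t^{-1}]$. The sequence $t^{-1},g_1t,g_2t,g_3t$ is regular on $A$, with quotient $P/Q$ concentrated in degree zero. Since $B$ is a maximal Cohen--Macaulay module over the Gorenstein ring $A$, the formation of $\omega\simeq\Hom_A(B,At^2)$ commutes with reduction modulo this sequence. Thus
$$\omega/(t^{-1},Qt)\omega\simeq \Hom_{P/Q}\bigl(B/(t^{-1},Qt)B,\,P/Q\bigr)(-2).$$
The module $B/(t^{-1},Qt)B$ lives in nonnegative degrees, so the right hand side vanishes in degrees greater than $2$. Hence $D_s=QD_{s-1}+D_{s+1}$ for $s\geq 3$. It follows that $D_3=QD_2+D_s$ for all $s\geq 4$. Any given power of the maximal ideal contains $D_s$ for large $s$, and Krull's intersection theorem yields $D_3=QD_2$.
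\end{proof}

\section{General Reductions and Analytic Spread Two}\label{positive}

We first observe that all sufficiently general minimal reductions have the same coefficient ideal. We regard $(I/\m I)^{\oplus\ell}$ as an affine space over $k$ with the Zariski topology.

\begin{proposition}\label{general}
Let $(R,\m,k)$ be a Noetherian local ring with $k$ infinite and let $I$ be an ideal with $\ell=\ell(I)>0$. Among the ideals $\fa(I,J)$, with $J$ a minimal reduction of $I$, there is one that contains all the others. It equals $\fa(I,(g_1,\ldots,g_\ell))$ whenever the image of $(g_1,\ldots,g_\ell)$ lies in a suitable dense open subset of $(I/\m I)^{\oplus\ell}$.
\end{proposition}

\begin{proof}
For an ideal $\fb$, let $U(\fb)$ be the set of points of $(I/\m I)^{\oplus\ell}$ for which the induced linear map $(\fb/\m\fb)^{\oplus\ell}\to I\fb/\m I\fb$ is surjective. This set is open. By Nakayama's lemma, $(g_1,\ldots,g_\ell)\fb=I\fb$ if and only if the image of $(g_1,\ldots,g_\ell)$ is in $U(\fb)$. In particular the minimal reductions correspond to the points of the nonempty open set $U=\bigcup_n U(I^n)$.

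Choose a maximal element $\fa$ among the ideals in the statement, and let $J$ be any minimal reduction. The open sets $U$, $U(\fa)$ and $U(\fa(I,J))$ are nonempty, so they have a common point because $k$ is infinite. This point gives a minimal reduction $J'$ with $\fa+\fa(I,J)\subset\fa(I,J')$. By maximality, $\fa(I,J)\subset\fa$. Finally, the value $\fa$ is attained on $U\cap U(\fa)$.
\end{proof}

For reductions with at most two generators the special ones behave like the general ones. The reason is that the equality $I\fb=J\fb$ then forces the vanishing of a cohomology module on the blowup, and this module does not involve $J$.

\begin{theorem}\label{spread two}
Let $R$ be a Noetherian local ring and let $I$ be a proper ideal containing a nonzerodivisor. Let $J$ and $J'$ be reductions of $I$. Assume one of the following:
\begin{enumerate}[{\rm (a)}]
\item $J$ and $J'$ are principal;
\item $J$ and $J'$ are generated by two elements, and either ${\rm grade}\,I=2$ or $R$ is a normal domain.
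\end{enumerate}
Then $\fa(I,J)=\fa(I,J')$.
\end{theorem}

\begin{proof}
Let $\fb=\fa(I,J)$. By symmetry it is enough to show that $\fb\subset\fa(I,J')$.

In case (a) write $J=(g)$ and $J'=(g')$. Both generators are nonzerodivisors. The equality $I\fb=g\fb$ says that $\fb$ is a module over the subring $S=R[I/g]$ of the total ring of fractions $\Quot(R)$. We have $IS=gS$, so $I^{r+1}=g'I^r$ gives $gS=g'S$. Therefore $g'\fb=g\fb=I\fb$.

In case (b) write $J=(g_1,g_2)$, where we may take $g_1$ and $g_2$ to be nonzerodivisors. Let $X={\rm Proj}\,R[It]$ and let $\mathcal{B}\subset\mathcal{O}_X$ be the sheaf associated to the homogeneous ideal $M=\fb R[It]$. The scheme $X$ is covered by $D_+(g_1t)$ and $D_+(g_2t)$. We may therefore regard all global sections below as elements of $\Quot(R)[t,t^{-1}]$, and
$$H^1(X,\mathcal{B}(-1))\simeq\bigl[H^2_{(g_1t,g_2t)}(M)\bigr]_{-1}.$$
Since $I\fb=J\fb$, we have $M=\fb R[Jt]$. Thus $M$ is a graded quotient of a finite direct sum of copies of $R[T_1,T_2]$, with $T_i$ acting as $g_it$. The functor $H^2_{(T_1,T_2)}$ is right exact and $H^2_{(T_1,T_2)}(R[T_1,T_2])$ is concentrated in degrees at most $-2$. We conclude that $H^1(X,\mathcal{B}(-1))=0$.

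The two generators of $J't$ generate $\mathcal{O}_X(1)$. Their Koszul complex gives an exact sequence
$$0\longrightarrow\mathcal{B}(-1)\longrightarrow\mathcal{B}\oplus\mathcal{B}\longrightarrow\mathcal{B}(1)\longrightarrow 0.$$
Set $\fc=H^0(X,\mathcal{B})$. By the vanishing above, $H^0(X,\mathcal{B}(1))=J'\fc t$. This module contains $I\fc t$, and hence $I\fc=J'\fc$.

It remains to see that $\fc$ is an ideal of $R$. We have
$$\fb\subset\fc\subset H^0(X,\mathcal{O}_X)\subset R_{g_1}\cap R_{g_2}.$$
If ${\rm grade}\,I=2$, then $g_1,g_2$ is a regular sequence and $R_{g_1}\cap R_{g_2}=R$. If $R$ is a normal domain, then $H^0(X,\mathcal{O}_X)=R$ because this ring is finite and birational over $R$. In both cases $\fb\subset\fc\subset\fa(I,J')$.
\end{proof}

\section{Coefficient Ideals in Dimension at Least Three}\label{negative}

In this section we show that Theorem~\ref{spread two} has no analogue for reductions with three generators. We start with a normal monomial ideal in a subring $P$ of $R$ and enlarge its extension to $R$. As $R$ will be free over $P$, every computation reduces to one with monomials.

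\begin{assumptions}\label{setup}
Let $k$ be a field and $R=k[x,y,z]_{(x,y,z)}$, with maximal ideal $\m$. Let $f\in k[x,y]$ be a form of degree $e\geq 2$ that is monic in $y$. We write $u=f$ and $P=k[x,u,z]_{(x,u,z)}$. Since $f\equiv y^e$ modulo $x$, the only prime of $k[x,y,z]$ lying over $(x,u,z)$ is $(x,y,z)$. Hence $R$ is a free $P$-module with basis $1,y,\ldots,y^{e-1}$. By a {\it term} we mean an element $y^ix^bu^az^c$ with $0\leq i<e$ and $b,a,c\geq 0$.

Let $N_2=2e(e+3)$ and $N_1=N_2+2$. Let $v_1,v_2$ be the monomial valuations of $P$ whose values on $x,u,z$ are
$$v_1:\ (1,\,2e+1,\,1),\qquad v_2:\ (2,\,2e,\,1).$$
We extend them to functions on $R$ by
$$w_j\Bigl(\sum_{i=0}^{e-1}p_iy^i\Bigr)=\min_i v_j(p_ix^i),\qquad p_i\in P.$$
Clearly $w_j(ph)=v_j(p)+w_j(h)$ for $p\in P$ and $h\in R$. Because $v_j(u)\geq e\,v_j(x)$, the relation $f=u$ shows that $w_j(y^e)\geq e\,v_j(x)$. Thus multiplication by $y$ raises $w_j$ by at least $v_j(x)$, and
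\begin{equation}\label{filtration}
w_j(gh)\geq w_j(g)+w_j(h)\quad\text{ for all } g,h\in R.
\end{equation}
For $n\geq 0$ we define ideals
\begin{align*}
K_n&=\{p\in P\mid v_j(p)\geq nN_j \text{ for } j=1,2\},\\
I_n&=\{h\in R\mid w_j(h)\geq nN_j \text{ for } j=1,2\},
\end{align*}
and we set $K=K_1$ and $I=I_1$. The $P$-module $I_n$ is generated by the terms $y^ix^bu^az^c$ with $x^{b+i}u^az^c\in K_n$. The ideal $I$ is $\m$-primary, as it contains powers of $x$, $u$ and $z$. If $f=y^e$, then the terms are the monomials in $x,y,z$ and $I$ is a monomial ideal.
\end{assumptions}

\begin{lemma}\label{powers}
With assumptions as in \ref{setup}, one has $K^n=K_n$ and $I^n=I_n$ for all $n\geq 0$. If $f$ is square-free, then $I$ is normal.
\end{lemma}

\begin{proof}
The inclusions $K^n\subset K_n$ and $I^n\subset I_n$ follow from (\ref{filtration}). For the converse let $n\geq 1$ and consider the function
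$$\varphi(b,a)=\max\{0,\ N_1-b-(2e+1)a,\ N_2-2b-2ea\}$$
on the first quadrant. Then $x^bu^az^c\in K_n$ if and only if $c\geq n\varphi(b/n,a/n)$. The function $\varphi$ takes integer values at lattice points, and it is affine on each of the following three regions, which cover the quadrant:
\begin{itemize}
\item the quadrilateral $\Delta_1$ with consecutive vertices $(0,0)$, $(0,2)$, $(e,e+2)$, $(N_1,0)$;
\item the triangle $\Delta_2$ with vertices $(0,2)$, $(0,e+3)$, $(e,e+2)$;
\item the unbounded convex region where $\varphi=0$, with vertices $(0,e+3)$, $(e,e+2)$, $(N_1,0)$.
\end{itemize}
All vertices are lattice points, so each region is a union of lattice triangles of area $1/2$. Let $x^bu^az^c\in K_n$ and choose such a triangle containing $(b/n,a/n)$. Then $(b,a)$ is a sum of $n$ vertices $(b_l,a_l)$ of this triangle, with repetitions allowed, and $c\geq\sum_l\varphi(b_l,a_l)$. Hence $x^bu^az^c\in K^n$.

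Now let $y^ix^bu^az^c$ be a term in $I_n$. We have just seen that $x^{b+i}u^az^c$ is a product of $n$ monomials of $K$. Replacing $i$ of the factors $x$ in this product by $y$, we write the given term as a product of $n$ terms in $I$. Thus $I_n=I^n$.

The associated graded ring of $R$ with respect to $w_j$ is free over $k[x,u,z]$ with basis $1,y,\ldots,y^{e-1}$. Since $v_1(u)>e\,v_1(x)$ and $v_2(u)=e\,v_2(x)$, it is $k[x,y,u,z]/(f)$ for $j=1$ and $k[x,y,u,z]/(f-u)$ for $j=2$. If $f$ is square-free, both rings are reduced, so $w_j(h^q)=qw_j(h)$ for all $h\in R$ and $q\geq 1$. Suppose that $h^q=\sum_{l=1}^q c_lh^{q-l}$ with $c_l\in I^{nl}$. If $w_j(h)<nN_j$, then $w_j$ takes a value greater than $qw_j(h)$ on the right hand side, which is impossible. Therefore $I^n$ is integrally closed.
\end{proof}

\begin{notation}\label{notation}
The Newton polyhedron of $K$ is the region above the graph of $\varphi$. Its vertices correspond to the monomials
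$$m_1=z^{N_1},\quad m_2=u^2z^{2e(e+1)},\quad m_3=u^{e+3},\quad m_4=x^eu^{e+2},\quad m_5=x^{N_1}.$$
We also need $m_0=uz^{2e^2+4e+1}\in K$, which satisfies $m_0^2=m_1m_2$. For $\lambda\in k$ let
$$Q_\lambda=(m_1+m_3,\ m_2+m_5,\ m_4+\lambda m_0)P\quad\text{ and }\quad J_\lambda=Q_\lambda R.$$
Finally, set $\kappa_j=v_j(xuz)-(e-1)v_j(x)$, so that $\kappa_1=e+4$ and $\kappa_2=5$, and let
$$E_s=\{h\in R\mid w_j(h)>sN_j-\kappa_j \text{ for } j=1,2\}.$$
Each $E_s$ is generated by terms as a $P$-module. By (\ref{filtration}) it is an ideal of $R$, and $I^nE_s\subset E_{s+n}$.
\end{notation}

\begin{lemma}\label{reductions}
For every $\lambda\in k$, the ideal $Q_\lambda$ is a minimal reduction of $K$ and $J_\lambda$ is a minimal reduction of $I$.
\end{lemma}

\begin{proof}
Both ideals have three generators, so we only need to show that they are reductions. Let $\rho$ be a discrete valuation dominating $P$. Those monomials among $m_1,\ldots,m_5$ that have value $\rho(K)$ are the vertices of a compact face $F$ of the Newton polyhedron. This face lies over a face of $\Delta_1$ or of $\Delta_2$. In particular $F$ does not contain both $m_1$ and $m_3$. If it contains one of them, then $\rho(m_1+m_3)=\rho(K)$.

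Suppose that $F$ contains neither. Then $\rho(m_0)>\rho(K)$ because $m_0^2=m_1m_2$. If $F$ contains $m_4$, it follows that $\rho(m_4+\lambda m_0)=\rho(K)$. Otherwise $F$ consists of exactly one of $m_2$ and $m_5$, since these lie over opposite vertices of $\Delta_1$, and then $\rho(m_2+m_5)=\rho(K)$. In all cases $\rho(Q_\lambda)=\rho(K)$, so $Q_\lambda$ is a reduction of $K$.

It remains to show that $I\subset\ol{KR}$. Let $\rho$ be a discrete valuation dominating $R$ and let $h=y^ix^bu^az^c$ be a term in $I$. If $\rho(y)\geq\rho(x)$, then $\rho(h)\geq\rho(x^{b+i}u^az^c)\geq\rho(K)$. If $\rho(y)<\rho(x)$, then $\rho(u)=e\rho(y)$ and
$$\rho(h)=b\rho(x)+(a+i/e)\rho(u)+c\rho(z).$$
The point $(b,a+i/e,c)$ belongs to the Newton polyhedron of $K$, because $(b+i,a,c)$ does and $v_j(u)\geq e\,v_j(x)$ for $j=1,2$. Again $\rho(h)\geq\rho(K)$.
\end{proof}

The next proposition transfers Lemma~\ref{toric}(a) from $P$ to $R$.

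\begin{proposition}\label{colon}
Let $J=J_\lambda$ for some $\lambda\in k$ and let $s\geq 2$. Then $E_s\subset J^{s-2}$ and
$$J^{n+s-2}:I^n=E_s\quad\text{ for all } n\geq r_J(I).$$
\end{proposition}

\begin{proof}
Write $Q=Q_\lambda$ and let $D_s$ be as in Lemma~\ref{toric}, which applies by Lemmas~\ref{powers} and~\ref{reductions}. Let $\Phi:R\to P$ be the $P$-linear map that picks out the coefficient of $y^{e-1}$. By the definition of $\kappa_j$ and Lemma~\ref{toric}(a),
$$\Phi(E_s)=D_s\subset Q^{s-2}.$$
Let $h=\sum p_iy^i\in E_s$. If some $p_i$ is not in $Q^{s-2}$, choose the largest such $i$. Then $\Phi(y^{e-1-i}h)\equiv p_i$ modulo $Q^{s-2}$, contrary to the displayed inclusion. Hence $E_s\subset J^{s-2}$. It follows that $I^nE_s\subset E_{s+n}\subset J^{n+s-2}$, which is one of the two inclusions.

For the other, suppose that $h\in J^{n+s-2}:I^n$ is not in $E_s$. Subtracting elements of $E_s$, we may assume that $h=p_0+p_1y+\cdots+p_iy^i$ with $p_iy^i\notin E_s$. As $n\geq r_J(I)$, we have $hI^{l+1}\subset J^{l+s-1}$ for all $l\geq n$. Thus $K^l\Phi(hI)\subset Q^{l+s-1}$ for large $l$, and Lemma~\ref{toric}(a) gives $\Phi(hI)\subset D_{s+1}$. The term $y^{e-1-i}x^{i+1}u^{e+2}$ belongs to $I$ because $m_4\in K$. Therefore
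$$p_ix^{i+1}u^{e+2}=\Phi(h\,y^{e-1-i}x^{i+1}u^{e+2})\in D_{s+1}.$$
Since $v_j(m_4)=N_j$ for both values of $j$, this means that
$$v_j(p_ix^i)+N_j-(e-1)v_j(x)+v_j(xuz)>(s+1)N_j\quad\text{ for } j=1,2.$$
Equivalently $p_iy^i\in E_s$, a contradiction.
\end{proof}

We now specialize to $e=5$. Then $N_1=82$, $N_2=80$ and
$$J_\lambda=(z^{82}+u^8,\ \ u^2z^{60}+x^{82},\ \ x^5u^7+\lambda uz^{71}).$$
A term $y^ix^bu^az^c$ lies in $E_s$ if and only if
\begin{equation}\label{inequalities}
(b+i)+11a+c\geq 82s-8\quad\text{ and }\quad 2(b+i)+10a+c\geq 80s-4.
\end{equation}
In particular $z^{156}\in E_2$, whereas $uz^{145}\notin E_2$.

\begin{lemma}\label{generation}
Let $e=5$ and $\lambda\neq 0$. Then $E_3=J_\lambda E_2$.
\end{lemma}

\begin{proof}
Write $Q=Q_\lambda$ and $E_s=\bigoplus_{i=0}^4E_{s,i}\,y^i$, where the $E_{s,i}$ are monomial ideals of $P$. We know that $QE_{2,i}\subset E_{3,i}$, and we prove equality by descending induction on $i$. As $E_{s,4}=D_s$, the case $i=4$ is Lemma~\ref{toric}(b).

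Let $0\leq i\leq 3$. By (\ref{inequalities}) we have $E_{s,i}\cap xP=xE_{s,i+1}$. The induction hypothesis gives
$$E_{3,i}\cap xP=xQE_{2,i+1}\subset QE_{2,i}.$$
It is therefore enough to prove the equality modulo $x$. Let $\sigma_s$ and $\mathfrak{q}$ be the images of $E_{s,i}$ and $Q$ in $P/xP$. Because $\lambda\neq 0$,
$$\mathfrak{q}=(z^{82}+u^8,\ u^2z^{60},\ uz^{71}).$$
By (\ref{inequalities}), $\sigma_2=(\mu_0,\ldots,\mu_{16})$ and $\sigma_3=(\nu_0,\ldots,\nu_{24})$, where $\mu_{16}=u^{16}$, $\nu_{24}=u^{24}$ and
\begin{align*}
\mu_a&=u^az^{156-2i-10a+\max\{0,\,i-a\}} &&\text{for } 0\leq a\leq 15,\\
\nu_a&=u^az^{236-2i-10a+\max\{0,\,i+2-a\}} &&\text{for } 0\leq a\leq 23.
\end{align*}
For $a\leq 24$, every monomial of $\sigma_3$ with $u$-exponent $a$ is a multiple of $\nu_a$.

We show that each $\nu_a$ lies in $\mathfrak{q}\sigma_2$. First,
$$\nu_1=uz^{71}\mu_0\quad\text{ and }\quad \nu_{a+2}=u^2z^{60}\mu_a\ \text{ for } 0\leq a\leq 15,$$
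which takes care of $\nu_1,\ldots,\nu_{17}$. Next,
$$\nu_0=(z^{82}+u^8)\mu_0-u^8\mu_0,$$
and $u^8\mu_0$ is a multiple of $\nu_8$. Finally, for $10\leq a\leq 16$ we have
$$\nu_{a+8}=(z^{82}+u^8)\mu_a-z^{82}\mu_a,$$
and $z^{82}\mu_a$ is a multiple of $\nu_a$. This accounts for $\nu_{18},\ldots,\nu_{24}$.
\end{proof}

We can now compare the coefficient ideals in our family.

\begin{theorem}\label{main example}
Let $R$ and $I$ be as in \ref{setup} with $e=5$, and let $J_\lambda$ be the minimal reductions of $I$ defined in \ref{notation}. Then $\fa(I,J_\lambda)=E_2$ for every $\lambda\neq 0$, whereas $\fa(I,J_0)\subsetneq E_2$. More precisely, $z^{156}\notin\fa(I,J_0)$.
\end{theorem}

\begin{proof}
By (\ref{upper}) and Proposition~\ref{colon}, $\fa(I,J_\lambda)\subset E_2$ for every $\lambda$. If $\lambda\neq 0$, then $IE_2\subset E_3=J_\lambda E_2$ by Lemma~\ref{generation}, so equality holds.

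For $\lambda=0$ we have $J_0\subset(x,u^2,z^{82})$. Thus
\begin{equation}\label{H}
I\fa(I,J_0)\subset J_0E_2\subset H,\quad\text{ where } H=(x,u^2)R+z^{82}E_2.
\end{equation}
The $P$-module $H$ is generated by terms. It does not contain $uz^{227}$, because $uz^{145}\notin E_2$. But $uz^{227}=uz^{71}\cdot z^{156}$ and $uz^{71}\in I$. Hence $z^{156}\notin\fa(I,J_0)$.
\end{proof}

\begin{corollary}\label{normal all d}
Let $k$ be an infinite field and let $S$ be a polynomial ring over $k$ in $d\geq 3$ variables, localized at its homogeneous maximal ideal. Then $S$ has a normal ideal, primary to the maximal ideal, whose coefficient ideal depends on the minimal reduction.
\end{corollary}

\begin{proof}
Call the variables $x,y,z,x_4,\ldots,x_d$ and choose $f$ square-free of degree $5$. Let $I'=IS+(x_4,\ldots,x_d)$ and $J'_\lambda=J_\lambda S+(x_4,\ldots,x_d)$. Each $J'_\lambda$ is a minimal reduction of $I'$. Extend $w_j$ to $R[x_4,\ldots,x_d]$ by giving the new variables weight $N_j$. By Lemma~\ref{powers}, the $n$-th power of $(I,x_4,\ldots,x_d)$ is defined by the inequalities $w_j\geq nN_j$. The associated graded rings remain reduced, so the last part of the proof of that lemma shows that $I'$ is normal.

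From $IE_2=J_1E_2$ we obtain $I'E_2=J_1'E_2$, and hence $z^{156}\in\fa(I',J'_1)$. On the other hand, the image of $\fa(I',J'_0)$ in $R=S/(x_4,\ldots,x_d)$ is contained in $\fa(I,J_0)$. Thus $z^{156}\notin\fa(I',J'_0)$ by Theorem~\ref{main example}.
\end{proof}

For $f=y^5$ the example is defined over the integers. This allows us to move it into any Cohen--Macaulay ring, whether or not the ring contains a field.

\begin{theorem}\label{dichotomy}
Let $(S,\m_S)$ be a Cohen--Macaulay local ring of dimension $d>0$ with infinite residue field. The following are equivalent:
\begin{enumerate}[{\rm (a)}]
\item for every $\m_S$-primary ideal, the coefficient ideal is independent of the minimal reduction;
\item $d\leq 2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{spread two} shows that (b) implies (a). Assume that $d\geq 3$. Let $p\geq 0$ be the characteristic of $S/\m_S$, let $V=\mathbb{Z}_{(p)}$, and set
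$$T=V[x,y,z]_{(p,x,y,z)},\qquad \n=(x,y,z)T.$$
Choose a system of parameters $x_1,\ldots,x_d$ of $S$ and map $T$ to $S$ by sending $x,y,z$ to $x_1,x_2,x_3$. Let $S'=S/(x_4,\ldots,x_d)$. We define ideals $I$, $E_s$, $H$, $J_0$, $J_1$ of $T$ by the same generators as above, with $u=y^5$. The first three are monomial ideals. Our previous results apply to the rings $T/pT$ and $T_\n$.

If $L$ is a monomial ideal of $T$, then $L\cap pT=pL$. By Nakayama's lemma, a subideal of $L$ that agrees with $L$ modulo $p$ is equal to $L$. Lemmas~\ref{reductions} and~\ref{generation} therefore give $E_3=J_1E_2$ in $T$, as well as an integer $n\geq 1$ with $I^{n+1}=J_0I^n=J_1I^n$. Hence the $\m_S$-primary ideal $I'=IS+(x_4,\ldots,x_d)$ has the minimal reductions $J'_\lambda=J_\lambda S+(x_4,\ldots,x_d)$ for $\lambda=0,1$. Moreover $I'E_2=J'_1E_2$, so
$$x_3^{156}\in\fa(I',J'_1).$$

To treat $J'_0$ we use the following observation. Let $C$ be a $T$-module that is free of finite rank over $V$ and annihilated by a power of $\n$. The successive quotients of the submodules $0:_C\n^i$ are torsion-free over $V$, so $C$ has a finite filtration with factors $T/\n$. Since $x_1,x_2,x_3$ is a regular sequence on $S'$, it follows that $\Tor_1^T(C,S')=0$. Thus an injective map with cokernel $C$ stays injective after tensoring with $S'$.

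The ideal $J_0$ has radical $\n$ and is generated by a regular sequence. Hence $J_0^n$ is $\n$-primary and $T/J_0^n$ is free of finite rank over $V$. Proposition~\ref{colon}, applied to $T_\n$, shows that $I^nE_2\subset J_0^n$. Multiplication by a set of $q$ generators of $I^n$ thus defines a map of finite free $V$-modules
$$\psi:T/E_2\longrightarrow(T/J_0^n)^{\oplus q}.$$
Proposition~\ref{colon}, applied to $T/pT$, shows that $\psi$ is injective modulo $p$. So $\psi$ is injective and its cokernel is free over $V$. By the observation,
\begin{equation}\label{base change}
J_0^nS':I^nS'=E_2S'.
\end{equation}
Next let $\mu=y^5z^{227}$, a monomial that is not in $H$. Multiplication by $\mu$ embeds $T/(H:\mu)$ in $T/H$, and the cokernel $T/(H,\mu)$ is of the kind considered in the observation. Therefore $HS':\mu=(H:\mu)S'\neq S'$, that is, $\mu\notin HS'$.

Let $\fb$ be the image of $\fa(I',J'_0)$ in $S'$. Then $I\fb=J_0\fb$, so $\fb\subset E_2S'$ by (\ref{upper}) and (\ref{base change}). As in (\ref{H}) we obtain $I\fb\subset HS'$. Since $\mu\in z^{156}I$, the element $x_3^{156}$ is not in $\fb$. Hence $\fa(I',J'_0)\neq\fa(I',J'_1)$.
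\end{proof}

\section{The core as a product}\label{cores}

We finish with an application to the core. Let $I$ be an integrally closed $\m$-primary ideal in a two-dimensional regular local ring with infinite residue field. Huneke and Swanson \cite{HS1} showed that $\core{I}$ is the product of $I$ and its adjoint, and that $\core{I^n}=I^{2n-2}\core{I}$. Hyry and Smith \cite{HySm} obtained the analogous statements in dimension $d$, including the formula $\core{I^n}=I^{d(n-1)}\core{I}$, when the characteristic is zero and the Rees algebra has rational singularities. Taking $e$ larger in \ref{setup} shows that normality alone implies neither statement.

\begin{theorem}\label{core theorem}
Let $R$ and $I$ be as in \ref{setup} and assume that ${\rm char}\,k=0$. Then $\core{I}=E_3$. Moreover:
\begin{enumerate}[{\rm (a)}]
\item If $e\geq 6$, then $\core{I}\neq I\fb$ for every ideal $\fb$ of $R$. In particular, for every minimal reduction $J$ of $I$ and every $n\geq r_J(I)$,
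$$J(J^n:I^n)\subset I(J^n:I^n)\subsetneq\core{I}.$$
\item If $e\geq 8$, then $\core{I^n}\neq I^{3n-3}\core{I}$ for every $n\geq 2$.
\end{enumerate}
The ideal $I$ is normal if $f$ is square-free, and it is monomial if $f=y^e$.
\end{theorem}

\begin{proof}
The equality $\core{I}=E_3$ follows from Remark~\ref{known}(b) and Proposition~\ref{colon}. The last sentence was established in \ref{setup} and Lemma~\ref{powers}.

We compare images in $R/(x,y)=k[z]_{(z)}$. The only terms that survive there are the powers of $z$. Hence the image of $I$ is $(z^{N_1})$, and for $s\geq 2$ the image of $E_s$ is $(z^{c_s})$, where
$$c_s=1+\max\{sN_1-\kappa_1,\ sN_2-\kappa_2\}=sN_2-4+\max\{0,\,2s+1-e\}.$$

For (a), suppose that $E_3=I\fb$. If $h\in\fb$, then $m_4h\in E_3$. Since $w_j(m_4h)=N_j+w_j(h)$ for $j=1,2$, we get $h\in E_2$. Thus $E_3\subset IE_2$ and $c_3\geq N_1+c_2$. But for $e\geq 6$ we have $c_3-c_2\leq N_2+1<N_1$, a contradiction. The second assertion of (a) follows, because $I(J^n:I^n)\subset J^{n+1}:I^n=\core{I}$.

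For (b), write $J_0=(g_1,g_2,g_3)$ and let $L=(g_1^n,g_2^n,g_3^n)$, which is a minimal reduction of $I^n$. Any product of $nq+3n-2$ of the $g_i$ lies in $L^{q+1}$. By Proposition~\ref{colon},
$$I^{nq}E_{3n}\subset E_{nq+3n}\subset J_0^{\,nq+3n-2}\subset L^{q+1}$$
for all $q\geq 0$. Remark~\ref{known}(b) now gives $E_{3n}\subset\core{I^n}$. For $e\geq 8$ and $n\geq 2$,
$$c_{3n}-c_3=(3n-3)N_2+\max\{0,\,6n+1-e\}<(3n-3)N_1.$$
Hence $z^{c_{3n}}$ lies in $\core{I^n}$ but not in $I^{3n-3}E_3$.
\end{proof}

\begin{remark}
For $e=5$ and ${\rm char}\,k=0$, the validity of the product formula itself depends on the reduction. Let $n\geq r_{J_\lambda}(I)$. Proposition~\ref{colon} and Lemma~\ref{generation} give $\core{I}=J_\lambda(J_\lambda^n:I^n)$ whenever $\lambda\neq 0$. For $\lambda=0$, the proof of Theorem~\ref{main example} shows that $uz^{227}$ belongs to $\core{I}$ but not to $J_0(J_0^n:I^n)$.
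\end{remark}

\end{document}
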